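# Closed form of the semi-inclusive two-nucleon emission cross section in (anti)neutrino CC scattering with relativistic meson-exchange currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate analytically the six-fold semi-inclusive cross section for two-nucleon emission in the relativistic mean field model of nuclear matter. All nine meson-exchange diagrams, the direct-exchange interference, Fermi motion and Pauli blocking are retained. For a rational Δ propagator the result is a finite combination of square roots and logarithms. For an arbitrary energy-dependent width, one integral of an elementary kernel remains. For any width, the integral over the emission angles of the pair is elementary, which reduces the exact inclusive responses from seven to five dimensions. We also prove that the neutron-proton asymmetry has no term quadratic in the resonant propagator, and that the difference between the neutron and proton spectra does not depend on its imaginary part.

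## I. INTRODUCTION

Two-particle two-hole (2p2h) excitations supply a sizable part of the pionless charged-current (CC) cross section in accelerator neutrino experiments [1]. Event generators usually take their strength from an inclusive calculation and let the pair decay isotropically in its center-of-mass (CM) frame [2]. Microscopic descriptions of the outgoing nucleons now exist in the Valencia model [3], the spectral function formalism [4] and the relativistic Fermi gas [5]. All of them rely on multidimensional numerical integration.

Martinez-Consentino, Cantizani and Amaro [6] studied this problem with meson-exchange currents (MEC) in the relativistic mean field (RMF). They obtained one-fold and two-fold distributions by binning $4.7\times10^9$ points of an eight-dimensional grid, with a discretization error near 5% in the angular distributions. They found departures from isotropy and an asymmetry between the emitted neutron and proton. The six-fold distribution was left for future work.

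The closest later result is Ref. [7]. There the six-fold cross section is reduced to a two-dimensional integral over the holes, which is computed numerically. It is done analytically for a constant integrand, and this leads to a factorized approximation. Exact inclusive responses still require seven integrations [8–11], and the faster frozen-nucleon and convolution formulas are approximations [12].

In this paper we obtain the following results for the model of Refs. [6,7].

1. The hole integral is performed in closed form, with the full hadronic tensor, for any rational Δ propagator. For an arbitrary propagator it is reduced to one dimension.
2. The Pauli-blocked integral over the CM emission angles is performed in closed form for any Δ width. This lowers the dimension of the partial and inclusive cross sections, and it allows the emission angles to be sampled without rejection.
3. The dependence of the neutron-proton asymmetry on the Δ propagator is determined exactly.

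The CM variables are those of Refs. [6,7,13]. Integrals over a full sphere with linear denominators are classical in perturbative QCD [14], and the evaluation of two-particle cuts by residues at complex momenta comes from unitarity methods [15]. Here that idea is applied to the part of the sphere allowed by the Fermi surface.

Section II sets out the model and the analytic structure of its tensor. Section III derives the integration formula. Section IV gives the results, and Section V our conclusions.

## II. FORMALISM

### A. 2p2h cross section

Let $m$ be the effective nucleon mass, $k_F$ the Fermi momentum and $E_F=\sqrt{m^2+k_F^2}$. The vector potential is $\Sigma^\mu=(E_v,\mathbf 0)$, with $E_v\ge0$. The holes $H_j=(E_j,\mathbf h_j)$ and the particles $P_i'=(E_i',\mathbf p_i')$ have mass $m$, and $Q=(\omega,\mathbf q)$ is the four-momentum transfer. The six-fold cross section $S=d\sigma/dT_\mu d\Omega_\mu d^3p_1'd^3p_2'$ is [6,7]

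$$
S=\frac{C\,\theta(p_1'-k_F)\theta(p_2'-k_F)}{E_1'E_2'}\int_{h_j<k_F}\frac{d^3h_1d^3h_2}{E_1E_2}\,\delta^4(P_1'+P_2'-H_1-H_2-Q)\,f, \tag{1}
$$

$$
f=\frac{\sigma_0}{2}L_{\mu\nu}\sum_{\rm spins}j_A^{\mu*}j_A^\nu .\tag{2}
$$

Here $C=Vm^4/(2\pi)^9$, $V$ is the volume, and $\sigma_0=G^2\cos^2\theta_c\,k'/(4\pi^2k)$. The leptonic tensor is

$$
L_{\mu\nu}=k_\mu k'_\nu+k_\nu k'_\mu-g_{\mu\nu}\,k\cdot k'\pm i\epsilon_{\mu\nu\alpha\beta}k^\alpha k'^\beta .
$$

The current $j_A$ is antisymmetrized in the two identical nucleons. These are the holes for NP emission and the particles for PP and NN emission. The pure phase-space model corresponds to constant $f$.

The tensor $L_{\mu\nu}$ is Hermitian and positive semidefinite. Equations (1) and (2) therefore define a positive semidefinite product $\langle\cdot,\cdot\rangle$ of currents, with $S=\|j_A\|^2$.

### B. Meson-exchange currents

We define $K_i=P_i'-H_i$ and the invariants

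$$
t_{ij}=(P_i'-H_j)^2,\qquad s_j=(H_j+Q+\Sigma)^2,\qquad \bar s_i=(P_i'-Q+\Sigma)^2. \tag{3}
$$

The currents of Refs. [7,10], which derive from the pion production model of Ref. [16], can be written as

$$
j^\mu=I_V^\pm X_S^\mu+U_F^\pm X_F^\mu+U_B^\pm X_B^\mu+(1\leftrightarrow2), \tag{4}
$$

$$
X_d^\mu(1',2',1,2)=-2m\,\Pi(t_{22})\,[\bar u(1')M_d^\mu u(1)]\,[\bar u(2')\gamma_5u(2)]. \tag{5}
$$

Here $\Pi(t)=F_{\pi NN}(t)/(t-m_\pi^2)$. The isospin operators are the components $x\pm iy$ of

$$
\mathbf I_V=i\,\boldsymbol\tau^{(1)}\times\boldsymbol\tau^{(2)},\qquad \mathbf U_{F,B}=\frac{2\boldsymbol\tau^{(2)}\mp\mathbf I_V}{\sqrt6}.
$$

The seagull, pion-pole and pion-in-flight diagrams give

$$
\begin{aligned}
M_S^\mu=\frac{f_{\pi NN}^2}{m_\pi^2}\Big\{&-F_{\pi NN}(t_{22})\Big[F_1^V\gamma_5\gamma^\mu+\frac{F_\rho(t_{11})}{g_A}\Big(\gamma^\mu-\frac{Q^\mu\,\gamma\cdot Q}{Q^2-m_\pi^2}\Big)\Big]\\
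&-mF_1^V\,\Pi(t_{11})\,\gamma_5(K_1-K_2)^\mu\Big\}.
\end{aligned}\tag{6}
$$

The forward and backward Δ diagrams give

$$
\begin{aligned}
M_F^\mu&=\frac{f^*f_{\pi NN}}{m_\pi^2}F_{\pi N\Delta}(t_{22})\,g(s_1)\,K_2^\alpha\,\mathcal P_{\alpha\beta}(H_1+Q+\Sigma)\,\Gamma^{\beta\mu},\\
M_B^\mu&=\frac{f^*f_{\pi NN}}{m_\pi^2}\frac{F_{\pi N\Delta}(t_{22})}{\bar s_1-M_\Delta^2}\,\hat\Gamma^{\mu\alpha}\,\mathcal P_{\alpha\beta}(P_1'-Q+\Sigma)\,K_2^\beta .
\end{aligned}\tag{7}
$$

In these expressions

$$
\mathcal P_{\alpha\beta}(P)=-(\gamma\cdot P+M_\Delta)\Big[g_{\alpha\beta}-\frac{\gamma_\alpha\gamma_\beta}{3}-\frac{2P_\alpha P_\beta}{3M_\Delta^2}+\frac{P_\alpha\gamma_\beta-P_\beta\gamma_\alpha}{3M_\Delta}\Big],
$$

$$
\Gamma^{\beta\mu}(Q)=\frac{C_3^V}{m_N}(g^{\beta\mu}\gamma\cdot Q-Q^\beta\gamma^\mu)\gamma_5+C_5^Ag^{\beta\mu},\qquad
\hat\Gamma^{\mu\alpha}=\gamma^0\,\Gamma^{\alpha\mu}(-Q)^\dagger\gamma^0 .
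$$

The electroweak form factors are real functions of $Q^2$. The form factors $F_{\pi NN}$, $F_{\pi N\Delta}$ and $F_\rho$ are monopoles with poles at positive $t$. The resonant propagator of Refs. [6,7] is

$$
g(s)=\big[s-M_\Delta^2+iM_\Delta\Gamma_\Delta(s)+\Gamma_\Delta(s)^2/4\big]^{-1},\tag{8}
$$

where the vacuum width vanishes below $s=(m_N+m_\pi)^2$. Unless stated otherwise, we allow $g$ to be any continuous function.

No width appears in $M_B$, for the following reason. Put $B=H_1+H_2+\Sigma$, so that $2m\le\sqrt{B^2}\le2E_F+E_v$. Since $\bar s_1=(B-P_2')^2$ and $B\cdot P_2'\ge m\sqrt{B^2}$,

$$
\bar s_1\le(2E_F+E_v-m)^2, \tag{9}
$$

and likewise for $\bar s_2$. The carbon parameters are $m=0.8\,m_N$, $k_F=225$ MeV/c and $E_v=141$ MeV. For them the bound is $(0.96\ \mathrm{GeV})^2$, below the pion threshold. We assume throughout that it lies below threshold.

Each term of $j_A$ has the form $[\bar u(1')Au(1)][\bar u(2')Bu(2)]$, or this form with the holes interchanged. Let $\Lambda_i=(\gamma\cdot P_i+m)/2m$ be the projector for nucleon $i$, and $\bar A=\gamma^0A^\dagger\gamma^0$. The direct and exchange spin sums in Eq. (2) are

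$$
\mathrm{Tr}[\Lambda_1\bar A\Lambda_{1'}A']\,\mathrm{Tr}[\Lambda_2\bar B\Lambda_{2'}B'],\qquad
\mathrm{Tr}[\Lambda_1\bar A\Lambda_{1'}A'\Lambda_2\bar B\Lambda_{2'}B']. \tag{10}
$$

Apart from scalar propagators and form factors, they are polynomials in the momenta. We continue them to complex momenta as polynomials, without conjugating the momenta in $\bar A$ and $\bar B$.

### C. The tensor on the CM sphere

Consider either pair at fixed total four-momentum $T$. Set $W=\sqrt{T^2}$ and $\kappa=\sqrt{W^2/4-m^2}$. Let $e_3=(|\mathbf T|,T^0\hat{\mathbf T})/W$, and let $e_1,e_2$ be orthonormal spatial vectors perpendicular to $\mathbf T$. The two four-momenta are

$$
\frac T2\pm\kappa\,(n_1e_1+n_2e_2+z\,e_3),\qquad \mathbf n=(n_1,n_2,z),\quad \mathbf n^2=1 .\tag{11}
$$

The invariant measure $d^3p_1d^3p_2\,\delta^4(T-P_1-P_2)/E_1E_2$ becomes $(\kappa/W)\,dz\,d\phi$, where $\phi$ is the azimuth of $\mathbf n$.

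The laboratory energies are $T^0/2\pm\kappa|\mathbf T|z/W$. The two Fermi conditions therefore select a band bounded by parallel circles,

$$
|z|\le z_0=\min\Big\{1,\frac{W\epsilon}{2\kappa|\mathbf T|}\Big\}. \tag{12}
$$

Here $\epsilon=2E_F-T^0$ for holes and $\epsilon=T^0-2E_F$ for particles. We set $z_0=0$ unless $\epsilon>0$ and $T$ is forward timelike with $W>2m$.

Because the nucleons are on shell,

$$
\begin{aligned}
t_{ij}&=2m^2-2P_i'\cdot H_j,\\
s_j&=m^2+(Q+\Sigma)^2+2(Q+\Sigma)\cdot H_j,\\
\bar s_i&=m^2+(Q-\Sigma)^2-2(Q-\Sigma)\cdot P_i' .
\end{aligned}
$$

Each invariant is thus linear in $\mathbf n$, whichever pair is varied. It follows that

$$
f(\mathbf n)=\frac{N(\mathbf n)}{\prod_aD_a^{\mu_a}},\qquad D_a=c_a+\mathbf b_a\cdot\mathbf n,\qquad c_a\notin[-1,1], \tag{13}
$$

where $N$ is a polynomial, the $\mathbf b_a$ are real unit vectors, and no two $D_a$ are proportional. Equation (13) holds in two situations.

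* **Particles varied, holes fixed.** The $s_j$ are constant, so $g$ is arbitrary. The denominators do not vanish on the sphere, by $t_{ij}\le0$ and Eq. (9).
* **Holes varied, particles fixed.** The $\bar s_i$ are constant. We require $g$ to be rational, with no pole in the real interval swept by $s_j$ on the sphere. The poles of $g$ and $g^*$ then supply further factors $D_a$.

## III. INTEGRATION OVER A SPHERICAL BAND

We now evaluate

$$
I[f;z_-,z_+]=\int_{z_-}^{z_+}dz\int_0^{2\pi}d\phi\,f(\mathbf n) \tag{14}
$$

for any function of the form (13) and $-1\le z_-<z_+\le1$.

### A. Rational functions along a path

For a path $\mathcal C$ from $\eta_i$ to $\eta_f$, define

$$
\ell_{\mathcal C}(\eta)=\int_{\mathcal C}\frac{d\eta'}{\eta'-\eta}=\ln\frac{\eta_f-\eta}{\eta_i-\eta}, \tag{15}
$$

with the logarithm continued along the path. Let $r$ be a rational function with no pole on $\mathcal C$. Then

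$$
\int_{\mathcal C}r(\eta')\,d\eta'=\sum\operatorname{Res}\big[r(\eta)\,\ell_{\mathcal C}(\eta)\big], \tag{16}
$$

where the sum runs over the poles of $r$ and $\eta=\infty$. To see this, note that the residues in $\eta$ of $r(\eta)/(\eta'-\eta)$ add up to zero, and that the one at $\eta=\eta'$ is $-r(\eta')$. Integrating this identity over $\eta'$ gives Eq. (16).

### B. Azimuthal integral

Let $(\chi_a,\phi_a)$ be the polar angles of $\mathbf b_a$, and suppose for now that $\sin\chi_a\ne0$. At fixed $z$ put $\zeta=n_1+in_2$, so that $n_1-in_2=(1-z^2)/\zeta$. Then

$$
D_a=A_a+\frac{\sin\chi_a}{2}\Big(e^{-i\phi_a}\zeta+e^{i\phi_a}\frac{1-z^2}{\zeta}\Big),\qquad A_a=c_a+z\cos\chi_a. \tag{17}
$$

With $B_a=\sin\chi_a\sqrt{1-z^2}$ and principal square roots, define

$$
d_a(z)=\sqrt{A_a-B_a}\,\sqrt{A_a+B_a}. \tag{18}
$$

Since $D_a$ does not vanish on the sphere, $A_a\notin[-B_a,B_a]$. Hence $d_a\neq0$ and $|A_a+d_a|>|A_a-d_a|$.

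The zeros of $D_a$ are $-e^{i\phi_a}(A_a\pm d_a)/\sin\chi_a$, and the product of their moduli is $1-z^2$. Only the zero with the upper sign, which we call $\zeta_a$, lies outside the integration circle $|\zeta|=\sqrt{1-z^2}$.

We write $d\phi=d\zeta/i\zeta$ and expand the contour to infinity. This gives

$$
\Phi(z)\equiv\int_0^{2\pi}f\,d\phi=2\pi\Big[f_\infty(z)+\sum_a\rho_a(z)\Big],\qquad \rho_a=-\operatorname*{Res}_{\zeta=\zeta_a}\frac f\zeta . \tag{19}
$$

Here $f_\infty$ is the coefficient of $\zeta^0$ in the expansion of $f$ at $\zeta=\infty$. It is a polynomial in $z$, because the leading coefficient of each $D_a$ in Eq. (17) does not depend on $z$.

To evaluate $\rho_a$, introduce the linear function

$$
\delta_a(\mathbf n)=i\,\partial_\phi D_a=i\,\mathbf b_a\cdot(\hat{\mathbf z}\times\mathbf n).
$$

By Eq. (17), $\delta_a=d_a$ at $\zeta_a$. Using $D_a$ as the local variable, we have $-d\zeta/\zeta=dD_a/\delta_a$, and therefore

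$$
\rho_a=\frac1{(\mu_a-1)!}\left[\Big(\frac{i}{\delta_a}\,\partial_\phi\Big)^{\mu_a-1}\frac{D_a^{\mu_a}f}{\delta_a}\right]_{\zeta=\zeta_a},\qquad \partial_\phi=(\hat{\mathbf z}\times\mathbf n)\cdot\nabla. \tag{20}
$$

### C. Polar integral

Each $\rho_a$ involves a single square root, whose square is quadratic in $z$:

$$
d_a^2=(z+c_a\cos\chi_a)^2+(c_a^2-1)\sin^2\chi_a .
$$

This root is removed by the substitution

$$
\eta=\eta_a(z)=\frac{z+c_a\cos\chi_a+d_a(z)}{\sin\chi_a}. \tag{21}
$$

The variable $\eta$ never vanishes, because $c_a^2\ne1$. In terms of it,

$$
z+c_a\cos\chi_a=\frac{\sin\chi_a}{2}\Big(\eta-\frac{c_a^2-1}{\eta}\Big),\qquad
d_a=\frac{\sin\chi_a}{2}\Big(\eta+\frac{c_a^2-1}{\eta}\Big),\qquad
\frac{dz}{d_a}=\frac{d\eta}{\eta}. \tag{22}
$$

Complete $\mathbf b_a$ to an orthonormal triad with

$$
\mathbf x_a=\frac{\hat{\mathbf z}-\cos\chi_a\,\mathbf b_a}{\sin\chi_a},\qquad \mathbf y_a=\frac{\hat{\mathbf z}\times\mathbf b_a}{\sin\chi_a}.
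$$

The complex direction that corresponds to $\zeta_a$ is

$$
\mathbf n_a(\eta)=-c_a\mathbf b_a+\frac\eta2(\mathbf x_a+i\mathbf y_a)-\frac{c_a^2-1}{2\eta}(\mathbf x_a-i\mathbf y_a). \tag{23}
$$

Indeed, this vector satisfies $\mathbf n_a^2=1$, $D_a=0$, $\mathbf n_a\cdot\hat{\mathbf z}=z$ and $\delta_a=d_a$.

By Eqs. (20), (22) and (23), the function

$$
r_a(\eta)=\frac{d_a\,\rho_a}{\eta} \tag{24}
$$

is rational in $\eta$, and $\rho_a\,dz=r_a\,d\eta$. For a simple pole it is just $r_a=(D_af)(\mathbf n_a(\eta))/\eta$.

Let $\ell_a$ be the logarithm (15) for the path $\eta_a(z)$, $z_-\le z\le z_+$. For real $c_a$ this path is a real segment and $\ell_a$ is the principal logarithm. Applying Eq. (16) to each term of Eq. (19), we arrive at

$$
\boxed{\;I[f;z_-,z_+]=2\pi\int_{z_-}^{z_+}f_\infty(z)\,dz+2\pi\sum_a\sum\operatorname{Res}\big[r_a(\eta)\,\ell_a(\eta)\big]\;} \tag{25}
$$

The first term is the integral of a polynomial.

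All the poles in the second term are known explicitly. They can lie only at $\eta=0$, at $\eta=\infty$, at $\eta^2=1-c_a^2$ when $\mu_a>1$, and at the zeros of $D_b(\mathbf n_a(\eta))$ with $b\ne a$. If $\mathbf b_b=\pm\mathbf b_a$, this last function is a nonzero constant. Otherwise, with $\gamma_{ab}=\mathbf b_a\cdot\mathbf b_b$, its zeros are

$$
\eta_{ab}^\pm=\frac{c_a\gamma_{ab}-c_b\pm\sqrt{\Delta_{ab}}}{\mathbf b_b\cdot(\mathbf x_a+i\mathbf y_a)},\qquad
\Delta_{ab}=(c_ac_b-\gamma_{ab})^2-(c_a^2-1)(c_b^2-1). \tag{26}
$$

When $\mu_a=\mu_b=1$, $\Delta_{ab}\neq0$ and no third denominator vanishes there, these two poles contribute to Eq. (25) the terms

$$
\pm\frac{2\pi}{\sqrt{\Delta_{ab}}}\,(D_aD_bf)\big(\mathbf n_a(\eta_{ab}^\pm)\big)\;\ell_a(\eta_{ab}^\pm). \tag{27}
$$

The coefficient of each such logarithm is obtained by evaluating the traces (10) at one complex on-shell configuration. The traces need not be expanded symbolically. Multiple poles add a finite number of derivatives, and derivatives of $\ell_a$ are rational. Equation (25) therefore contains only rational operations, square roots and logarithms.

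### D. Exceptional configurations and checks

If $\sin\chi_a=0$, then $D_a=c_a\pm z$ does not depend on $\phi$, and that index is omitted from the sum in Eq. (19). The function $f_\infty$ becomes rational and is integrated with Eq. (16). The factor $D_a$ remains in the other $r_b$, so Eq. (25) is otherwise unchanged.

A pole of $r_a$ lies on the path only if $\zeta_a(z)=\zeta_b(z)$ at some real $z$. By Eq. (26) this happens at finitely many points. Near such a point, the sum of the coalescing residues is a single contour integral around all of them, and so is analytic in $z$. Equation (25) then holds with the $z$ path indented in the same way in every term. If the point is an endpoint, one takes the limit.

The simplest cases are

$$
I\Big[\frac1{D_a}\Big]=2\pi\,\ell_a(0),\qquad
I\Big[\frac1{D_aD_b}\Big]=\frac{2\pi}{\sqrt{\Delta_{ab}}}\big[\ell_a(\eta_{ab}^+)-\ell_a(\eta_{ab}^-)\big]+(a\leftrightarrow b). \tag{28}
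$$

They can be checked on the full sphere, where $\eta_a(\pm1)=(c_a\pm1)\cot(\chi_a/2)$. The first integral becomes $2\pi\ln[(c_a+1)/(c_a-1)]$, as it should.

For the second, take $D_a=c+n_1$ and $D_b=c+n_2$ with $c>1$, so that $\Delta_{ab}=\Delta=2c^2-1$. The four logarithms combine into

$$
\frac{2\pi}{\sqrt\Delta}\ln\frac{c^2+\sqrt\Delta}{c^2-\sqrt\Delta}.
$$

This equals the Feynman-parameter result $4\pi\int_0^1d\alpha\,[c^2-\alpha^2-(1-\alpha)^2]^{-1}$.

## IV. RESULTS

### A. Six-fold cross section

At fixed final momenta the holes have total four-momentum $T=P_1'+P_2'-Q$. Equations (1), (11) and (12) give

$$
\boxed{\;\frac{d\sigma_{N_1N_2}}{dT_\mu d\Omega_\mu d^3p_1'd^3p_2'}=\frac{C\,\theta(p_1'-k_F)\theta(p_2'-k_F)}{E_1'E_2'}\,\frac{\kappa}{W}\;I[f;-z_0,z_0]\;} \tag{29}
$$

For rational $g$, the last factor is the closed expression (25). This is our main result. It holds in every charge channel, for neutrinos and antineutrinos, and it includes all direct and exchange terms.

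For $f=1$ we have $I=4\pi z_0$, and

$$
\frac{\kappa}{W}\,I=\min\Big\{\frac{4\pi\kappa}{W},\ \frac{2\pi(2E_F-T^0)}{|\mathbf T|}\Big\}.
$$

Up to a factor $m^2$, this is the integrated two-hole spectral function, which is the case solved in Ref. [7]. The hole average that the factorized approximation replaces by a value at one point is exactly $I[f;-z_0,z_0]/4\pi z_0$.

The closed form applies at all kinematics for any constant width $\Gamma_\Delta>0$.

It also applies to the running width of Eq. (8) when $\omega<150$ MeV, for the carbon parameters. On the band, $s_j\le(E_F+E_v+\omega)^2$ is then below the pion threshold, so $g=1/(s-M_\Delta^2)$. On the whole sphere, $s_j\le(2E_F-m+E_v+\omega)^2<M_\Delta^2$, so Eq. (13) holds. This covers three of the six kinematics of Ref. [6].

### B. Arbitrary Δ width

For a general $g$, we separate the resonant factors:

$$
j_A=j_0+g_1j_1+g_2j_2,\qquad g_1=g(s_1),\quad g_2=g(s_2),\quad g_0=1.
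$$

Then $f=\sum_{r,r'}g_r^*g_{r'}f_{rr'}$. The functions $f_{rr'}$ have the form (13) and do not depend on $g$.

Let $\lambda\mathbf b/2\kappa$ be the spatial part of $Q+\Sigma$ in the CM frame of the holes, with $|\mathbf b|=1$, and put $\xi=\mathbf b\cdot\mathbf n$. Both resonant invariants depend on $\xi$ alone:

$$
s_{1,2}=m^2+(Q+\Sigma)^2+(Q+\Sigma)\cdot T\mp\lambda\xi .
$$

With $\chi,\mathbf x,\mathbf y$ defined for $\mathbf b$ as in Sec. III, we use the coordinates

$$
\mathbf n=\xi\,\mathbf b+\sqrt{1-\xi^2}\,(\mathbf x\cos\psi+\mathbf y\sin\psi),\qquad dz\,d\phi=d\xi\,d\psi .
$$

Then $z=\xi\cos\chi+\sqrt{1-\xi^2}\,\sin\chi\cos\psi$. At fixed $\xi$, the band consists of the two arcs $\psi_+\le|\psi|\le\psi_-$, where $\psi_\pm\in[0,\pi]$ and

$$
\cos\psi_\pm=\frac{\pm z_0-\xi\cos\chi}{\sqrt{1-\xi^2}\,\sin\chi}. \tag{30}
$$

Values outside $[-1,1]$ are replaced by the nearer endpoint. If $\sin\chi=0$, each circle lies entirely inside or entirely outside the band.

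Each $f_{rr'}$ is rational in $\eta=e^{i\psi}$ and has no pole on the unit circle. Applying Eq. (16) to the two arcs $\mathcal C$ gives

$$
\begin{aligned}
I[f;-z_0,z_0]&=\sum_{r,r'=0}^2\int_{-1}^1d\xi\;g_r^*g_{r'}\,\mathcal K_{rr'}(\xi),\\
\mathcal K_{rr'}(\xi)&=\sum_{\mathcal C}\sum\operatorname{Res}\Big[\frac{f_{rr'}}{i\eta}\,\ell_{\mathcal C}(\eta)\Big].
\end{aligned}\tag{31}
$$

The poles lie at $0$, at $\infty$, and at the roots of the quadratics $\eta D_a$. The kernels $\mathcal K_{rr'}$ are elementary and independent of $g$. The same kernels therefore serve for any running width and any $s$-dependent self-energy.

Alternatively, one can approximate $g$ by a rational function $\tilde g$ and use Eq. (25). If $|g-\tilde g|\le\varepsilon$ on the band, the triangle inequality gives

$$
\big|\sqrt{S[g]}-\sqrt{S[\tilde g]}\big|\le\varepsilon\,(\|j_1\|+\|j_2\|). \tag{32}
$$

Both norms on the right are themselves given by Eq. (25).

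### C. One-fold, two-fold and inclusive cross sections

We now fix the holes and take $T=H_1+H_2+Q$, with $z_0$ the value (12) for particles. Equation (13) holds for any $g$, and all the $c_a$ are real. The two-hole distribution function of Ref. [6] is therefore elementary:

$$
\begin{aligned}
F(\mathbf h_1,\mathbf h_2)&=\frac\kappa W\,I[f;-z_0,z_0],\\
\frac{d\sigma}{dT_\mu d\Omega_\mu}&=C\int_{h_j<k_F}\frac{d^3h_1d^3h_2}{E_1E_2}\,F(\mathbf h_1,\mathbf h_2).
\end{aligned}\tag{33}
$$

Fixing $E_1'$ fixes $z=W(E_1'-T^0/2)/(\kappa|\mathbf T|)$. The one-fold distribution is then

$$
\frac{d\sigma}{dT_\mu d\Omega_\mu dE_1'}=C\int_{h_j<k_F}\frac{d^3h_1d^3h_2}{E_1E_2}\,\frac{\theta(z_0-|z|)}{|\mathbf T|}\,\Phi(z), \tag{34}
$$

with $\Phi$ the algebraic function (19). Inserting $\delta(T^0-E_1'-E_2')$ gives the two-fold distribution in $(E_1',E_2')$. No binning is involved.

These three observables integrate over all rotations of the nucleons about $\mathbf q$. We may therefore replace $L_{\mu\nu}$ by its average over those rotations, after which one azimuth is trivial. The other partial distributions follow by integrating Eq. (29). Table I lists the dimensions that remain.

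**Table I.** Dimension of the numerical integral in an exact calculation at fixed lepton kinematics. "Previous" is the count after using the conservation laws and, where available, axial symmetry.

| Observable | Previous | Arbitrary $g$ | Rational $g$ |
|---|---|---|---|
| Six-fold, $(\mathbf p_1',\mathbf p_2')$ | 2 [7] | 1 | 0 |
| One nucleon detected, $\mathbf p_1'$ | 5 [5] | 4 | 3 |
| Two-fold, $(p_1',p_2')$ | 5 | 4 | 3 |
| One-fold, $p_1'$ | 6 | 5 | 4 |
| Inclusive | 7 [8–10] | 5 | 5 |

The same formulas give an exact replacement for the isotropic step of an event generator. Draw the holes uniformly and assign them the weight $F/E_1E_2$. Then draw $y_1,y_2$ uniformly in $[0,1]$ and solve

$$
I[f;-z_0,z]=y_1\,I[f;-z_0,z_0],\qquad \int_0^\phi f(z,\phi')\,d\phi'=y_2\,\Phi(z). \tag{35}
$$

The left-hand sides are elementary, by Eqs. (25) and (16). They are monotonic because $f\ge0$. They are the unnormalized marginal and conditional cumulative distributions, so the solution $(z,\phi)$ follows the microscopic angular distribution. No direction is rejected, and none is Pauli blocked.

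### D. Neutron-proton asymmetry

Consider $\nu\,nn\to\mu^-np$, with particle $1'$ the neutron. Using $I_V^+=\tau_+^{(1)}\tau_z^{(2)}-\tau_z^{(1)}\tau_+^{(2)}$ and $\tau_+|n\rangle=2|p\rangle$, we find

$$
\begin{aligned}
I_V^+|nn\rangle&=2\,(|np\rangle-|pn\rangle),\\
U_F^+|nn\rangle&=\sqrt{2/3}\,(|np\rangle+|pn\rangle),\\
U_B^+|nn\rangle&=\sqrt{2/3}\,(3|np\rangle-|pn\rangle).
\end{aligned}\tag{36}
$$

The second line expresses the familiar fact that an $N\Delta$ pair cannot have isospin zero. The isospin decomposition of the MEC is given in Ref. [9], and Ref. [7] applies it to NP emission.

Let $\bar X_d=X_d(1',2',1,2)-X_d(1',2',2,1)$, and let $\mathsf P$ exchange the momenta and spins of $1'$ and $2'$. After antisymmetrization in the holes, the $(1\leftrightarrow2)$ term of Eq. (4) carries the amplitude $-\mathsf P\bar X_d$ and the isospin matrix element to $|pn\rangle$. Hence $j_A=\mathcal A+\mathcal B$, with

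$$
\mathcal A=\sqrt{2/3}\,(1-\mathsf P)(\bar X_F+\bar X_B),\qquad
\mathcal B=2(1+\mathsf P)\big(\bar X_S+\sqrt{2/3}\,\bar X_B\big). \tag{37}
$$

Interchanging the two final momenta and relabeling the summed spins reverses the sign of $\mathcal A$ only. Therefore

$$
\mathcal D\equiv S(\mathbf p_1',\mathbf p_2')-S(\mathbf p_2',\mathbf p_1')=\|\mathcal A+\mathcal B\|^2-\|\mathcal A-\mathcal B\|^2=4\,\mathrm{Re}\langle\mathcal A,\mathcal B\rangle . \tag{38}
$$

The amplitude $\mathcal B$ does not contain $g$, so $\mathcal D$ has no term quadratic in the resonant propagator. In particular, the forward Δ diagrams alone give an exactly symmetric NP distribution, even with their exchange terms included. The triangle inequality also yields a bound that is independent of $g$:

$$
\Big|\sqrt{S(\mathbf p_1',\mathbf p_2')}-\sqrt{S(\mathbf p_2',\mathbf p_1')}\Big|\le2\|\mathcal B\|. \tag{39}
$$

To isolate the role of the width, write the integrand of $\mathcal D$ as

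$$
\mathrm{Re}\big[Z_0+g(s_1)^*Z_1+g(s_2)^*Z_2\big].
$$

Each $Z_r$ is a sum of traces (10) contracted with $L_{\mu\nu}$. All coefficients in Eqs. (5)–(7) other than $g$ are real. In the traces and in $L_{\mu\nu}$, the imaginary unit occurs only together with a Levi-Civita tensor.

Now reflect all momenta through the lepton scattering plane. This preserves the scalar products, the $s_j$ and the integration domain, and it reverses the sign of every Levi-Civita contraction. Thus $Z_r\to Z_r^*$. In

$$
\mathrm{Re}(g^*Z)=\mathrm{Re}\,g\;\mathrm{Re}\,Z+\mathrm{Im}\,g\;\mathrm{Im}\,Z, \tag{40}
$$

the first term is even under the reflection and the second is odd. The same mechanism produces the azimuthal asymmetries of weak pion production [16].

The reflection sends $\phi_i'\to2\pi-\phi_i'$, where the azimuths are measured about the beam from the scattering plane. The odd term therefore drops out of every distribution in the moduli and polar angles. For example,

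$$
\frac{d\sigma}{dp_1'dp_2'}(p,\tilde p)-\frac{d\sigma}{dp_1'dp_2'}(\tilde p,p)=Y(p,\tilde p)+\int ds\;X(s;p,\tilde p)\,\mathrm{Re}\,g(s), \tag{41}
$$

where the lepton variables are implicit and $X,Y$ do not depend on $g$. The difference between the neutron and proton spectra is thus exactly the same with the complete propagator as with its real part alone. The imaginary part, which Ref. [6] adds to earlier versions of the model, changes only the normalization of this asymmetry.

An isospin rotation by $\pi$ exchanges $n\leftrightarrow p$ and the components $\pm$ in Eq. (4). The same statements therefore hold for antineutrinos, with the nucleons interchanged and the appropriate leptonic tensor.

Reference [6] finds the neutron more energetic than the proton in neutrino scattering. At its six kinematics, a hole at rest has $\sqrt s<1.12$ GeV, below the Δ mass. Since $\mathrm{Re}\,g$ changes sign at the resonance, Eq. (41) shows that this finding cannot be extrapolated above the peak without further calculation. We have not determined the sign there.

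## V. CONCLUSIONS

We have evaluated the six-fold two-nucleon emission cross section of the RMF model without factorizing the current or freezing the holes. The derivation rests on two facts: every denominator is linear in the CM direction of a pair, and the Fermi conditions bound that direction by parallel circles.

For a rational Δ propagator, Eqs. (25) and (29) give the cross section in closed form. For the running width above the pion threshold, one quadrature remains, Eq. (31). For any width, the emission angles can be integrated and sampled with elementary cumulative distributions, and the exact inclusive responses become five-dimensional. The neutron-proton asymmetry is an interference with a non-resonant amplitude, and its energy spectrum involves only the real part of the resonant propagator.

Equation (25) requires only the structure (13). It therefore also covers electron scattering, the additional $N\Delta$ form factors of Ref. [5], and unequal proton and neutron Fermi momenta [11], which change only the limits $z_\pm$. Final-state rescattering lies outside the model. The results are analytic, and we have not made a numerical implementation or compared computing times.

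## References

[1] M. Martini, M. Ericson, G. Chanfray and J. Marteau, Phys. Rev. C **80**, 065501 (2009); J. Nieves, I. Ruiz Simo and M. J. Vicente Vacas, Phys. Rev. C **83**, 045501 (2011).

[2] J. T. Sobczyk, Phys. Rev. C **86**, 015504 (2012).

[3] J. E. Sobczyk, J. Nieves and F. Sánchez, Phys. Rev. C **102**, 024601 (2020); V. S. Kasturi, J. Nieves, F. Sánchez and J. E. Sobczyk, arXiv:2603.28314.

[4] N. Rocco and N. Steinberg, arXiv:2602.02231.

[5] V. Belocchi, M. B. Barbaro, A. De Pace and M. Martini, arXiv:2401.13640; arXiv:2509.08786.

[6] V. L. Martinez-Consentino, A. M. Cantizani and J. E. Amaro, arXiv:2310.12642.

[7] V. L. Martinez-Consentino and J. E. Amaro, arXiv:2402.09301.

[8] A. De Pace *et al.*, Nucl. Phys. A **726**, 303 (2003).

[9] I. Ruiz Simo, J. E. Amaro, M. B. Barbaro, A. De Pace, J. A. Caballero and T. W. Donnelly, arXiv:1604.08423.

[10] V. L. Martinez-Consentino, J. E. Amaro and I. Ruiz Simo, arXiv:2109.00854.

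[11] V. L. Martinez-Consentino, J. E. Amaro and J. Segovia, arXiv:2601.21373.

[12] I. Ruiz Simo *et al.*, arXiv:1703.01186; arXiv:1706.06377.

[13] I. Ruiz Simo *et al.*, Phys. Rev. D **90**, 053010 (2014).

[14] W. L. van Neerven, Nucl. Phys. B **268**, 453 (1986); G. Somogyi, J. Math. Phys. **52**, 083501 (2011); F. Wunder, arXiv:2609.28019.

[15] R. Britto, F. Cachazo and B. Feng, Nucl. Phys. B **725**, 275 (2005); P. Mastrolia, Phys. Lett. B **678**, 246 (2009).

[16] E. Hernández, J. Nieves and M. Valverde, Phys. Rev. D **76**, 033005 (2007).
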